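\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ostar}{\omega^*}
\newcommand{\Ostar}{\Omega^*}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\title[Short proof of the free plate inequality]{A short proof of the isoperimetric inequality for fundamental tones of free plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Chasman's theorem that the ball is the unique maximizer, at given volume, of the fundamental tone of a free plate under tension. One argument covers all dimensions $d\geq2$ and all tensions $\tau>0$.

The trial functions are those of the original proof, but their analysis is different. The fundamental modes of the ball are identified by Poincar\'e's inequality, concavity of their radial part comes from one alternating series, and the required monotonicity is then read off from the natural boundary conditions.
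\end{abstract}

\maketitle

\section{\bf Introduction}

The frequencies of a vibrating membrane or plate are governed by eigenvalues of the Laplacian or bi-Laplacian, and it is an old problem to find the shapes that make them extreme. For a free membrane $\Omega$, the first positive Neumann eigenvalue obeys
\[
\mu_1(\Omega)\leq\mu_1(\Ostar),
\]
where $\Ostar$ is a ball with the volume of $\Omega$. Kornhauser and Stakgold \cite{KS52} proposed this bound, Szeg\H o \cite{S54} settled the simply connected planar case, and Weinberger \cite{W56} the general one.

Chasman \cite{C1} proved the counterpart
\[
\omega_1(\Omega)\leq\omega_1(\Ostar)
\]
for the free plate under tension, with the help of a companion study of the ball \cite{C2}. The purpose of this paper is to simplify the whole of that proof, including the part in \cite{C2}. The original has three laborious steps, and we replace each of them.

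The first step is to find the fundamental modes of the ball. In \cite{C2} one separates variables, excludes singular Bessel functions, shows that the energy increases with the angular degree $l\geq1$, and compares $l=0$ with $l=1$. We show instead that a fundamental mode $u$ is determined by the vector $\int Du\,dx$. Symmetry then dictates its form.

The second step is concavity of the radial part. The original argument needs the sign of the fourth derivative of a Bessel function, which \cite{C2} obtains in four ranges of the dimension from bounds of Lorch and Szego \cite{LS94}. We need only the ratio of consecutive coefficients of one power series.

The third and longest step is to show that the energy density of the trial functions is larger inside the ball than outside. In \cite{C1}, large and small tensions are treated separately. Small tensions require Taylor estimates and two polynomial inequalities, with the dimensions $2\leq d\leq6$ checked individually. We compare the density with a simpler function, whose derivative is negative because of the third-order boundary condition.

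The framework remains that of Weinberger and Chasman. In particular, the linearly extended trial functions, the formula for their energy, and the statements of the concavity and partial monotonicity lemmas are due to Chasman \cite{C1}. We prove all of these here and assume no result of \cite{C1,C2}. Other borrowed ideas are credited where they occur.

Later work has carried Chasman's method to nonzero Poisson's ratio \cite{C3} and to Robin plates \cite{CL}. Buoso, Chasman and Provenzano \cite{BCP} deduced a quantitative inequality from the lemmas of \cite{C1}. The closest recent work is the preprint \cite{HM}, on Chasman's stronger conjecture about the harmonic mean of the low eigenvalues. It takes the form of the modes of the ball and the sign properties of their radial part from \cite{C1,C2}, and so it rests on the first two steps above. It also uses the third-order boundary condition. Having seen that preprint only in part, we claim no priority for the use of this condition.

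\section{\bf Formulating the problem}

Throughout, $d\geq2$, $\tau>0$, and $\Omega\subset\RR^d$ is a bounded region with smooth boundary. Functions are real-valued. The Rayleigh quotient of the plate is
\[
Q[u]=\frac{\int_\Omega|D^2u|^2+\tau|Du|^2\,dx}{\int_\Omega u^2\,dx},
\qquad |D^2u|^2=\sum_{i,j}u_{x_ix_j}^2 .
\]
Its critical points solve
\begin{equation}\label{pde}
\Delta\Delta u-\tau\Delta u=\omega u
\end{equation}
with the natural boundary conditions
\begin{equation}\label{bc}
\frac{\partial^2u}{\partial n^2}=0,\qquad
\tau\frac{\partial u}{\partial n}-\operatorname{div}_{\partial\Omega}\Big(P_{\partial\Omega}\big[(D^2u)n\big]\Big)-\frac{\partial(\Delta u)}{\partial n}=0,
\end{equation}
where $n$ is the outer unit normal and $P_{\partial\Omega}$ is the tangential projection. The first nonzero eigenvalue, or \emph{fundamental tone}, is
\begin{equation}\label{RR}
\omega_1(\Omega)=\min\Big\{Q[u]:0\neq u\in H^2(\Omega),\ \int_\Omega u\,dx=0\Big\}.
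\end{equation}
The minimum is attained, by Rellich's compactness theorem. The minimizers are the \emph{fundamental modes}; together with $0$ they form the eigenspace of $\omega_1$.

Write $\BB$ for the unit ball, $r=|x|$, and $\ostar=\omega_1(\BB)$. We use two classical facts.

\begin{itemize}
\item[(A)] Distributional solutions of a homogeneous elliptic equation with constant coefficients, such as \eqref{pde}, are real analytic \cite[Theorem 7.5.1]{H63}.
\item[(B)] The first positive Neumann eigenvalue $\mu=\mu_1(\BB)$ of the Laplacian satisfies Poincar\'e's inequality
\begin{equation}\label{poincare}
\int_\BB|Dw|^2\,dx\geq\mu\int_\BB w^2\,dx
\qquad\text{for $w\in H^1(\BB)$ with $\int_\BB w\,dx=0$.}
\end{equation}
It has an eigenfunction $v\in C^\infty(\overline\BB)$ that equals $x_1$ on $\partial\BB$, namely a multiple of $x_1r^{-d/2}J_{d/2}(\sqrt\mu\,r)$; see \cite{W56}.
\end{itemize}

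\section{\bf Main result}

\begin{thm}[Chasman]\label{main}
Let $d\geq2$ and $\tau>0$. Let $\Omega\subset\RR^d$ be a smoothly bounded region and $\Ostar$ a ball of equal volume. Then
\[
\omega_1(\Omega)\leq\omega_1(\Ostar),
\]
and the two sides are equal exactly when $\Omega$ is a ball.
\end{thm}

The proof is arranged as follows.
\begin{itemize}
\item Sections~\ref{secball} and~\ref{secbc} -- The fundamental modes of the ball have the form $R(r)x_k/r$, and $R$ satisfies two conditions at $r=1$.
\item Section~\ref{sectrial} -- The function $R$ is concave, and its linear extension provides trial functions on $\Omega$.
\item Section~\ref{secmono} -- Their energy density is larger inside $\BB$ than outside.
\item Section~\ref{secproof} -- Comparing integrals over $\Omega$ and $\BB$ gives the theorem.
\end{itemize}

\section{\bf The fundamental modes of the ball}\label{secball}

We first bound $\ostar$ using a linear function and the membrane mode, two trial functions that also appear in \cite{C1}. The Hessian of the membrane mode is handled by the Bochner--Reilly identity; compare the bounds for convex domains at zero tension in \cite{CP,P19}.

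\begin{lemma}\label{bounds} (Bounds on the tone)
We have $0<\ostar\leq(d+2)\tau$ and $\ostar<\mu^2+\tau\mu$.
\end{lemma}

\begin{proof}
By \eqref{poincare} and \eqref{RR}, $\tau\mu\leq\ostar\leq Q[x_1]=(d+2)\tau$.

Now take $v$ as in (B). The function $x\cdot Dv$ vanishes on $\partial\BB$, so $Dv$ is tangent to the sphere. Differentiating $x\cdot Dv$ in this tangent direction gives
\[
|Dv|^2+Dv\cdot(D^2v)x=0\qquad\text{on $\partial\BB$.}
\]
That is, $\frac12\partial_r|Dv|^2=-|Dv|^2$ there. Integrating the identity $\frac12\Delta|Dv|^2=|D^2v|^2-\mu|Dv|^2$ over $\BB$, we find
\[
\int_\BB|D^2v|^2\,dx=\mu\int_\BB|Dv|^2\,dx-\int_{\partial\BB}|Dv|^2\,dS<\mu^2\int_\BB v^2\,dx.
\]
The inequality is strict because $v=x_1$ on the sphere. Since $v$ has mean zero, $\ostar\leq Q[v]<\mu^2+\tau\mu$.
\end{proof}

Next we use derivatives of a plate mode as trial functions for the membrane, in the spirit of Payne \cite{P55}.

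\begin{lemma}\label{angular} (Angular dependence)
There is an odd real analytic function $R\not\equiv0$ on $(-1,1)$ such that $R(r)x_k/r$, $k=1,\dots,d$, are fundamental modes of $\BB$.
\end{lemma}

\begin{proof}
Let $X$ be the eigenspace of $\ostar$, and define the linear map
\[
T:X\to\RR^d,\qquad Tu=\int_\BB Du\,dx.
\]
If $Tu=0$, then \eqref{poincare} applies to each $u_{x_i}$ as well as to $u$, and so
\[
\ostar\int_\BB u^2\,dx=\int_\BB|D^2u|^2+\tau|Du|^2\,dx
\geq(\mu+\tau)\int_\BB|Du|^2\,dx\geq(\mu^2+\tau\mu)\int_\BB u^2\,dx .
\]
Lemma~\ref{bounds} forces $u=0$. Thus $T$ is injective.

For $u\in X$ and any orthogonal matrix $O$, we have $u\circ O\in X$ and $T(u\circ O)=O^{-1}Tu$. The range of $T$ is therefore a nonzero subspace invariant under all $O$, hence is $\RR^d$. The functions $u_\xi=T^{-1}\xi$ depend linearly on $\xi\in\RR^d$, are analytic by (A), and satisfy
\begin{equation}\label{equiv}
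u_\xi(Ox)=u_{O^{-1}\xi}(x).
\end{equation}
Put $R(t)=u_{e_1}(te_1)$. Taking $O=-I$ shows that $R$ is odd.

Let $x=r\theta$ with $|\theta|=1$. If $0\neq\xi\perp\theta$, then \eqref{equiv} for the reflection in $\xi^\perp$ gives $u_\xi(x)=-u_\xi(x)$, so $u_\xi(x)=0$. Choosing instead $O$ with $Oe_1=\theta$ gives $u_\theta(r\theta)=R(r)$. By linearity, $u_\xi(x)=R(r)\,\xi\cdot\theta$ for every $\xi$. Now take $\xi=e_k$.
\end{proof}

The following lemma is the Bessel function representation of \cite{C2}, in the only form we need.

\begin{lemma}\label{series} (Power series)
The function $R$ extends to an entire function, and
\begin{equation}\label{Rpp}
R''(r)=r\Big(\alpha\,\Phi(-a^2r^2)+\beta\,\Phi(b^2r^2)\Big).
\end{equation}
Here $\alpha,\beta$ are real and not both zero, $a,b>0$, $a^2<d+2$, and $\Phi$ is positive and strictly increasing on $[-(d+2),\infty)$.
\end{lemma}

\begin{proof}
The Laplacian acts on the radial part of $y(r)x_1/r$ as the operator $Ly=y''+(d-1)(y/r)'$, and $Lr^{2m+1}=2m(2m+d)r^{2m-1}$. Near $0$, write
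\[
R(r)=\sum_{m\geq0}s_mc_mr^{2m+1},\qquad\text{where}\quad c_0=1,\quad c_m=\frac{c_{m-1}}{2m(2m+d)}.
\]
Applying $L$ replaces $s_m$ by $s_{m+1}$, so \eqref{pde} becomes the recurrence
\[
s_{m+2}-\tau s_{m+1}=\ostar s_m .
\]
The roots of $z^2-\tau z=\ostar$ can be written as $-a^2<0$ and $b^2>\tau$. By Lemma~\ref{bounds}, $a^2=\ostar/b^2<d+2$. Solving the recurrence gives
\[
s_{m+1}=\alpha(-a^2)^m+\beta b^{2m}\qquad(m\geq-1),
\]
with $(\alpha,\beta)\neq(0,0)$ since $R\not\equiv0$. As $c_m\leq1/(2m)!$, the series for $R$ converges everywhere, and by analyticity it represents $R$ on all of $(-1,1)$. Differentiating twice yields \eqref{Rpp} with
\[
\Phi(z)=\sum_{m\geq0}\phi_mz^m,\qquad \phi_m=(2m+3)(2m+2)c_{m+1}>0 .
\]

Clearly $\Phi$ and $\Phi'$ are positive for $z\geq0$. For negative $z$, observe that
\[
\frac{(m+1)\phi_{m+1}}{\phi_m}=\frac{2m+5}{(4m+6)(2m+d+4)}<\frac1{d+2}.
\]
Hence for $0<t\leq d+2$, every term is positive in the two sums
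\begin{align*}
\Phi(-t)&=\sum_{m\text{ even}}\big(\phi_m-\phi_{m+1}t\big)t^m,\\
\Phi'(-t)&=\sum_{m\text{ odd}}\big(m\phi_m-(m+1)\phi_{m+1}t\big)t^{m-1}.\qedhere
\end{align*}
\end{proof}

\section{\bf The natural boundary conditions}\label{secbc}

For a $C^2$ function $y(r)$, define as in \cite{C1}
\[
N[y]=(y'')^2+\frac{3(d-1)}{r^4}(y-ry')^2+\tau(y')^2+\tau(d-1)\frac{y^2}{r^2}.
\]

\begin{fact}\label{sums}
For $r>0$, the functions $w_k=y(r)x_k/r$ satisfy
\[
\sum_{k=1}^dw_k^2=y^2,\qquad\sum_{k=1}^d\Big(|D^2w_k|^2+\tau|Dw_k|^2\Big)=N[y].
\]
\end{fact}

\begin{proof}
The first identity is clear. The second sum is invariant under rotations, so we evaluate it at $x=re_1$. Write $w_k=fx_k$ with $f=y/r$. At this point $Df=f'e_1$ and $D^2f=\operatorname{diag}(f'',f'/r,\dots,f'/r)$. Thus all first and second derivatives of the $w_k$ vanish except
\[
\partial_1w_1=y',\qquad\partial_jw_j=f,\qquad\partial_{11}w_1=y'',\qquad
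\partial_{jj}w_1=\partial_{1j}w_j=\partial_{j1}w_j=f',
\]
for $j=2,\dots,d$. Add the squares, using $f'=-(y-ry')/r^2$.
\end{proof}

The next lemma is \eqref{bc} for the modes of the ball. It is quick to derive directly.

\begin{lemma}\label{ballbc} (Boundary conditions)
We have $R''(1)=0$ and
\begin{equation}\label{shear}
\tau R'(1)=3(d-1)\big(R(1)-R'(1)\big)+R'''(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in C^\infty[0,1]$ vanish near $0$, and let $y=R+t\eta$. The functions $y(r)x_k/r$ lie in $H^2(\BB)$ and have mean zero. By \eqref{RR} and Fact~\ref{sums},
\[
\int_0^1\big(N[y]-\ostar y^2\big)r^{d-1}\,dr\geq0,
\]
with equality at $t=0$. The derivative at $t=0$ therefore vanishes:
\[
\int_0^1\Big(R''\eta''+\Big[\tau R'-\frac{3(d-1)}{r^3}(R-rR')\Big]\eta'+E_1\eta\Big)r^{d-1}\,dr=0 .
\]
Here $E_1$, like $E_2$ below, is a smooth function on $(0,1]$ that does not depend on $\eta$. Integration by parts gives
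\[
\int_0^1E_2\eta\,dr+\Big[R''\eta'+\Big(\tau R'-3(d-1)(R-R')-R'''-(d-1)R''\Big)\eta\Big]_{r=1}=0 .
\]
Choosing $\eta$ with compact support in $(0,1)$ shows $E_2=0$. Since $\eta'(1)$ and $\eta(1)$ are arbitrary, their coefficients vanish too.
\end{proof}

\section{\bf Trial functions}\label{sectrial}

\begin{lemma}\label{concave} (Concavity)
After replacing $R$ by $-R$ if necessary, $R''<0$ on $(0,1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{series}, for $0<r\leq1$,
\[
\frac{R''(r)}{r\,\Phi(b^2r^2)}=\alpha\,\frac{\Phi(-a^2r^2)}{\Phi(b^2r^2)}+\beta,
\]
and the fraction on the right is strictly decreasing in $r$. The left side vanishes at $r=1$, by Lemma~\ref{ballbc}. Hence $\alpha\neq0$, since otherwise $\beta=0$ as well. So the right side is strictly monotonic and has no zero in $(0,1)$.
\end{proof}

Fix this sign of $R$. Following \cite{C1}, define
\[
\rho(r)=\begin{cases}R(r),&0\leq r\leq1,\\ R(1)+(r-1)R'(1),&r\geq1,\end{cases}
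\qquad\text{and put}\qquad p=\rho-r\rho'.
\]
Because $R''(1)=0$, the function $\rho$ is $C^2$ on $[0,\infty)$.

\begin{lemma}\label{slope} (Slope estimate)
For all $r>0$,
\[
\tau\rho'(r)\geq3(d-1)\,p(r)>0 .
\]
In particular, $\rho$ is positive and strictly increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $\rho''<0$ on $(0,1)$ and $\rho''=0$ on $[1,\infty)$. Also $p(0)=\rho(0)=0$ and $p'=-r\rho''$. Therefore $\rho'(r)\geq\rho'(1)$ and $0<p(r)\leq p(1)$ for all $r>0$.

Since $R''$ is negative to the left of its zero at $r=1$, we have $R'''(1)\geq0$. The boundary condition \eqref{shear} now gives $\tau\rho'(1)\geq3(d-1)p(1)$, and the estimate follows.
\end{proof}

Weinberger centered his trial functions with Brouwer's fixed point theorem. We use the known alternative of minimizing a potential; see \cite[Proposition 2]{FL} and \cite{L}.

\begin{lemma}\label{trial} (Using the trial functions)
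After a translation of $\Omega$,
\[
\omega_1(\Omega)\int_\Omega\rho^2\,dx\leq\int_\Omega N[\rho]\,dx,
\qquad\text{while}\qquad
\ostar\int_\BB\rho^2\,dx=\int_\BB N[\rho]\,dx .
\]
\end{lemma}

\begin{proof}
Let $u_k=\rho(r)x_k/r$. Near the origin $\rho(r)/r$ is a power series in $r^2$, so $u_k\in C^2(\RR^d)$, and hence $u_k\in H^2(\Omega)$.

The vector field $(u_1,\dots,u_d)$ is the gradient of $\psi(x)=\int_0^{|x|}\rho(t)\,dt$, and $\psi(x)\to\infty$ as $|x|\to\infty$ by Lemma~\ref{slope}. Since $\Omega$ is bounded, the $C^1$ function $z\mapsto\int_\Omega\psi(x-z)\,dx$ attains a minimum. Translate $\Omega$ so that this happens at $z=0$. The gradient vanishes there, which says that $\int_\Omega u_k\,dx=0$ for all $k$. By \eqref{RR},
\[
\omega_1(\Omega)\int_\Omega u_k^2\,dx\leq\int_\Omega|D^2u_k|^2+\tau|Du_k|^2\,dx .
\]
With $\BB$ in place of $\Omega$ this is an equality, by Lemma~\ref{angular}. Sum over $k$ and apply Fact~\ref{sums}.
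\end{proof}

\section{\bf Partial monotonicity of the integrand}\label{secmono}

The troublesome term in $N[\rho]$ is $3(d-1)p^2/r^4$, which vanishes at the origin and so cannot be decreasing. In \cite{C1} it is balanced against $\tau(d-1)\rho^2/r^2$. We discard the factor $r^{-4}$ and balance what remains against $\tau(\rho')^2$.

\begin{lemma}\label{mono} (Partial monotonicity)
If $0<r<1<s$, then
\[
N[\rho](r)>N[\rho](1)>N[\rho](s).
\]
\end{lemma}

\begin{proof}
Let
\[
H=3(d-1)p^2+\tau(\rho')^2+\tau(d-1)\frac{\rho^2}{r^2}.
\]
The difference $N[\rho]-H=(\rho'')^2+3(d-1)p^2(r^{-4}-1)$ is nonnegative for $r\leq1$ and nonpositive for $r\geq1$. It therefore suffices to show that $H$ is strictly decreasing. From $p'=-r\rho''$ and $(\rho/r)'=-p/r^2$, we get
\[
H'=2\rho''\Big(\tau\rho'-3(d-1)\,rp\Big)-2\tau(d-1)\frac{\rho\,p}{r^3}.
\]
The first term is nonpositive for $r<1$, by Lemmas~\ref{concave} and~\ref{slope}, and is zero for $r\geq1$. Since $\rho$ and $p$ are positive, $H'<0$ on $(0,\infty)$.
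\end{proof}

\section{\bf Proof of the isoperimetric inequality}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Showing the dependence on tension explicitly, a change of variables in \eqref{RR} gives $\omega_1(\Omega;\tau)=s^4\omega_1(s\Omega;s^{-2}\tau)$ for $s>0$. As $\tau>0$ is arbitrary, we may assume $|\Omega|=|\BB|$. Translate $\Omega$ as in Lemma~\ref{trial}, and put
\[
G=N[\rho]-\ostar\rho^2 .
\]
By Lemmas~\ref{slope} and~\ref{mono}, $G(r)>G(1)$ for $0<r<1$ and $G(r)<G(1)$ for $r>1$. Using Lemma~\ref{trial} and then $|\Omega\setminus\BB|=|\BB\setminus\Omega|$, we obtain
\begin{align*}
\big(\omega_1(\Omega)-\ostar\big)\int_\Omega\rho^2\,dx
&\leq\int_\Omega G\,dx-\int_\BB G\,dx\\
&=\int_{\Omega\setminus\BB}\big(G-G(1)\big)\,dx-\int_{\BB\setminus\Omega}\big(G-G(1)\big)\,dx\leq0 .
\end{align*}
Thus $\omega_1(\Omega)\leq\ostar$.

If equality holds, then $\Omega\setminus\BB$ and $\BB\setminus\Omega$ have measure zero, so the open sets $\Omega$ and $\BB$ have the same closure. A smoothly bounded region is the interior of its closure, and so $\Omega=\BB$. Conversely, equality holds for a ball by translation invariance.
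\end{proof}

\section{\bf Further Directions}

\subsection*{Rough regions}
Smoothness of $\partial\Omega$ played no part in the estimates. If the minimum in \eqref{RR} is read as an infimum, the proof gives $\omega_1(\Omega)\leq\omega_1(\Ostar)$ for every nonempty bounded open set, and equality forces $\Omega$ to agree with a ball up to a null set.

\subsection*{Poisson's ratio}
For a material with Poisson's ratio $\sigma$, the term $|D^2u|^2$ is replaced by $(1-\sigma)|D^2u|^2+\sigma(\Delta u)^2$. Chasman \cite{C3} conjectured that the ball remains maximal for $-1/(d-1)<\sigma<1$, and obtained partial results. The first condition of Lemma~\ref{ballbc} then becomes
\[
R''(1)=\sigma(d-1)\big(R(1)-R'(1)\big).
\]
For $\sigma>0$ this is incompatible with strict concavity of $R$. Extending the present argument would therefore require a substitute for Lemma~\ref{concave}.

\begin{thebibliography}{99}

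\bibitem{BCP}
D. Buoso, L. M. Chasman and L. Provenzano. \emph{On the stability of some isoperimetric inequalities for the fundamental tones of free plates.} J. Spectr. Theory \textbf{8} (2018), no. 3. arXiv:1607.04163.

\bibitem{C1}
L. M. Chasman. \emph{An isoperimetric inequality for fundamental tones of free plates.} Comm. Math. Phys. \textbf{303} (2011), 421--449. arXiv:1004.3318.

\bibitem{C2}
L. M. Chasman. \emph{Vibrational modes of circular free plates under tension.} Appl. Anal. \textbf{90} (2011), 1877--1895. arXiv:1004.3316.

\bibitem{C3}
L. M. Chasman. \emph{An isoperimetric inequality for fundamental tones of free plates with nonzero Poisson's ratio.} arXiv:1412.4152.

\bibitem{CL}
L. M. Chasman and J. J. Langford. \emph{A sharp isoperimetric inequality for the second eigenvalue of the Robin plate.} arXiv:2010.10576.

\bibitem{HM}
\emph{Chasman's conjecture on the harmonic mean of free plate eigenvalues.} Preprint. arXiv:2612.43385.

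\bibitem{CP}
B. Colbois and L. Provenzano. \emph{Neumann eigenvalues of the biharmonic operator on domains: geometric bounds and related results.} arXiv:1907.02252.

\bibitem{FL}
P. Freitas and R. S. Laugesen. \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way.} arXiv:1810.07461.

\bibitem{H63}
L. H\"ormander. \textrm{Linear Partial Differential Operators.} Springer-Verlag, Berlin, 1963.

\bibitem{KS52}
E. T. Kornhauser and I. Stakgold. \emph{A variational theorem for $\nabla^2u+\lambda u=0$ and its application.} J. Math. and Phys. \textbf{31} (1952), 45--54.

\bibitem{L}
R. S. Laugesen. \emph{Well-posedness of Weinberger's center of mass by euclidean energy minimization.} arXiv:2003.09071.

\bibitem{LS94}
L. Lorch and P. Szego. \emph{Bounds and monotonicities for the zeros of derivatives of ultraspherical Bessel functions.} SIAM J. Math. Anal. \textbf{25} (1994), 549--554.

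\bibitem{P55}
L. E. Payne. \emph{Inequalities for eigenvalues of membranes and plates.} J. Rational Mech. Anal. \textbf{4} (1955), 517--529.

\bibitem{P19}
L. Provenzano. \emph{Inequalities between Dirichlet and Neumann eigenvalues of the polyharmonic operators.} arXiv:1910.06622.

\bibitem{S54}
G. Szeg\H o. \emph{Inequalities for certain eigenvalues of a membrane of given area.} J. Rational Mech. Anal. \textbf{3} (1954), 343--356.

\bibitem{W56}
H. F. Weinberger. \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem.} J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}
\end{document}
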